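\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wmin}{w_{\min}}
\newcommand{\wmax}{w_{\max}}

\title{Learning Mixture Models under Slow Fourier Decay:\\ No Separation and Near-Optimal Sample Complexity}
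\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mixtures of $k$ translates of a known distribution $D$ on $\R^d$ whose characteristic function satisfies $|\phi_D(t)|\ge A^{-1}(1+\|t\|)^{-c}$. Kalavasis, Kothari, Li and Zampetakis learn such mixtures with a number of samples that is polynomial in the dimension, the inverse separation of the means, the inverse minimum weight and the norm of the means.

We remove the last three dependencies. In polynomial time we learn the mixing measure to transport distance $\eps$ from $\wt O(kA^2d^c/\eps^{2\max\{c,1\}})$ samples. When the means are $\gamma$-separated, we recover every mean and weight to relative accuracy $\tau$ from $\wt O\big(\wmax\wmin^{-2}A^2(d/\gamma^2)^c\tau^{-2}\big)$ samples. We prove that both bounds are optimal for this class up to logarithmic factors, in all parameters simultaneously, once the number of components is large enough. For multivariate Laplace mixtures we show that the sample complexity is $\wt\Theta(kd/\eps^2)$ whenever $d\ge C\log(k/\eps)$, again with a polynomial-time algorithm. Revealing the component of every sample would save only logarithmic factors.
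\end{abstract}

\tableofcontents

\section{Introduction}

A location mixture is a distribution $\nu*D$, where $D$ is a known distribution on $\R^d$ and $\nu=\sum_{j\in[k]}w_j\delta_{\mu_j}$ is an unknown \emph{mixing measure}. We call the $\mu_j$ means, although $D$ need not have any moments. For Gaussian $D$, estimating $\nu$ to accuracy $\eps$ takes $\eps^{-\Omega(k)}$ samples as $\eps\to0$ \cite{HK18}, and polynomial sample complexity requires separation $\Omega(\sqrt{\log k})$ between the means \cite{RV17}.

Kalavasis, Kothari, Li and Zampetakis \cite{KKLZ26} showed that the problem is far easier when the characteristic function $\phi_D(t)=\E_{X\sim D}e^{\ii\ip tX}$ decays only polynomially, as it does for the Laplace distribution. Their main theorem gives a polynomial-time algorithm and leaves three issues open.
\begin{enumerate}
\item \textbf{Separation and weights.} The cost is polynomial in $1/\gamma$ and $1/\wmin$, where $\gamma$ is the least distance between two means. It is unbounded when two means approach each other or one component becomes light.
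\item \textbf{Size of the means.} The number of samples is polynomial in a bound $B$ on $\max_j\|\mu_j\|$.
\item \textbf{The right polynomial.} No matching lower bound was known, for the class or for Laplace mixtures.
\end{enumerate}
This paper removes the first two dependencies and determines the exponents in the third.

\medskip\noindent\textbf{Slow Fourier Decay.} We use the following form of the condition of \cite{KKLZ26}.

\begin{definition}[SFD]
Let $A\ge1$ and $c\ge0$. A distribution $D$ on $\R^d$ is \emph{$(A,c)$-SFD} if $|\phi_D(t)|\ge A^{-1}(1+\|t\|)^{-c}$ for all $t\in\R^d$. For $0<r\le\sqrt d$ we write
\[
\Lambda(r)=A^2(d/r^2)^c .
\]
\end{definition}

The parameters $(c_1,c_2)$ of \cite{KKLZ26} correspond to $A=O(d^{c_1})$ and $c=c_2$. Without separation, individual components cannot be estimated uniformly, so we measure error in the transport distance
\[
W(\nu,\nu')=\min_{\text{couplings of }x\sim\nu,\ x'\sim\nu'}\E\min\{1,\|x-x'\|\}.
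\]
On the unit ball this is the Wasserstein distance $W_1$ up to a factor $2$. The truncation is needed for unbounded means, since a very light and very distant component is never sampled. If $W(\nu,\wh\nu)\le\eps<w_j$, then $\wh\nu$ has an atom within $\eps/w_j$ of $\mu_j$.

\medskip\noindent\textbf{Our Results.} The first result holds for every mixture with at most $k$ components.

\begin{theorem}[Informal, No Separation, see Theorem~\ref{thm:W}]\label{thm:intro-W}
Let $D$ be $(A,c)$-SFD. A polynomial-time algorithm uses
\[
n=\wt O\big(kA^2d^c/\eps^{2\max\{c,1\}}\big)
\]
samples from $\nu*D$ and returns $\wh\nu$ with at most $k$ atoms and $W(\nu,\wh\nu)\le\eps$.
\end{theorem}

The second result is in the setting of \cite{KKLZ26}, where every component must be recovered.

\begin{theorem}[Informal, Recovering Every Component, see Theorem~\ref{thm:sep}]\label{thm:intro-sep}
Suppose also that the means are $\gamma$-separated, with $\gamma\le\sqrt d$, and that the weights lie in $[\wmin,\wmax]$. A polynomial-time algorithm finds every $\mu_j$ to within $\tau\gamma$ and every $w_j$ to within $\tau w_j$ from
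\[
n=\wt O\Big(\frac{\wmax}{\wmin^2}\cdot\frac{A^2d^c}{\gamma^{2c}\tau^2}\Big)
\]
samples. For weights $\Theta(1/k)$ this is nearly linear in $k$.
\end{theorem}

Neither sample bound involves $B$. One might suspect that the factor $d^c$ is an artifact of using random frequencies, which need norm $\sqrt d/\gamma$ to resolve distance $\gamma$. It is in fact necessary.

\begin{theorem}[Informal, Lower Bounds, see Theorem~\ref{thm:lb}]\label{thm:intro-lb}
Over the class of $(A,c)$-SFD distributions, $A\ge4$, both bounds are optimal up to logarithmic factors when there are enough components. Up to logarithmic factors, Theorem~\ref{thm:intro-sep} is optimal once $1/\wmax\ge d^{O(1)}$, and Theorem~\ref{thm:intro-W} once $k\ge d^{O(\log d)}$.
\end{theorem}

\noindent\textbf{Comparison with \cite{KKLZ26}.} Their Theorem~3.1 states the bound $\wt O(\poly(d,1/\gamma)B^2/(\wmin^2\eps^2))$ for additive error $\eps$. Taking $\tau=\eps$ and $\gamma\le1$ in Theorem~\ref{thm:intro-sep} replaces $B^2$ by $\wmax$ and identifies the polynomial. Their proof uses frequencies of norm at least $T=d^3B/(\gamma\wmin)$ and about $A^2T^{2c}/\eps^2$ samples. We use the same access to $D$ as they do. Our running times are polynomials of large degree, and we do not improve their sparse Fourier transform or their result on mixtures that also have components with fast Fourier decay.

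\subsection{Further Application: Laplace Mixtures}

The leading example in \cite{KKLZ26} is the multivariate Laplace distribution, with $\phi_D(t)=(1+\|t\|^2/2)^{-1}$. For equal weights, the choice of $T$ above gives about $k^4d^{12}B^4/(\gamma^4\eps^2)$ samples. Laplace is $(1,2)$-SFD, but it is not the hardest distribution in that class, and our algorithm admits a sharper analysis for it.

\begin{theorem}[Informal, see Theorem~\ref{thm:laplace}]
If $d\ge C\log(k/\eps)$, then $\wt\Theta(kd/\eps^2)$ samples are necessary and sufficient to learn a mixture of $k$ Laplace distributions to transport distance $\eps$. The upper bound is attained in polynomial time.
\end{theorem}

If only the means are wanted, it is enough to output the samples that have a close neighbor.

\subsection{Technical Overview}

\paragraph{Candidate means.} The average of $|\phi_D|^2$ over Gaussian frequencies is a smoothed collision probability of $D$. Hence an SFD distribution gives mass about $1/\Lambda(r)$ to some ball of radius $r$, even in high dimension. After a common shift, some samples therefore fall within $r$ of each mean that is not too light. The shift can be computed from $\phi_D$. This reduces the search over $\R^d$ to a list of polynomial size, with no separation assumption.

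\paragraph{Weighing the candidates.} At each scale we hash $\R^d$ to a torus and cover the torus by smooth cells. The cell masses at all scales determine the transport distance up to logarithmic factors. By Parseval's identity, all cell masses at scale $r$ can be estimated with total variance about $\Lambda(r)/n$. The mixing measure meets only about $k$ cells, which gives the linear dependence on $k$. For a list of $N$ points, a torus of dimension $O(\log N/\log\log N)$ suffices, so all Fourier sums have polynomial length. A linear program then fits the weights. For separated means we instead take one mean-shift step from each candidate, and Bessel's inequality gains the factor $\wmax$ in its variance.

\paragraph{Lower bounds.} A short random walk on $\gamma\Z^d$ has variance about $\gamma^2/d$ in each direction. Its characteristic function therefore stays large up to frequency about $\sqrt d/\gamma$, and a very small atom at the origin suffices to make it SFD. Yet the walk is spread over many lattice points. When there are components at all these points, they hide one another, and little more than the small atom carries information.

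\subsection{Open Questions}

\noindent\textbf{Open Problem \#1.} What is the dependence on $d$ when $k$ is small, for instance $k\approx d$? There our general bounds can differ by a factor of up to $d^c$ (Remark~\ref{rem:smallk}). Some condition on $k$ is needed in Theorem~\ref{thm:intro-lb}. For $k=1$, Theorem~\ref{thm:intro-sep} with $\gamma=\sqrt d$ and $\tau=\eps/\sqrt d$ uses only $\wt O(A^2d/\eps^2)$ samples.

\smallskip\noindent\textbf{Open Problem \#2.} Our hard distributions depend on $\gamma$ or $\eps$. What determines the sample complexity of an individual SFD distribution other than Laplace?

\subsection{Related Work}

\paragraph{Fourier-Based Methods.} Besides \cite{KKLZ26}, the closest work is that of Huang and Kakade \cite{HK15}. They recover separated point sources in $[-1,1]^d$ from Gaussian frequencies of norm $\wt O(\sqrt d/\gamma)$, with noise amplification $O(\sqrt d\,k^5\wmax/(\gamma\wmin^2))$. The Gaussian frequencies and the near-orthogonality used in Section~\ref{sec:sep} are their idea. Qiao et al.\ \cite{QGR+22} test candidate means with a deconvolved Gaussian kernel, at a cost exponential in $d$. Isolating a tone with a filter and reading it from phases at geometric scales, as in Appendix~\ref{app:locate}, is standard in sparse Fourier transforms \cite{HIKP12,PS15}. Diakonikolas et al.\ \cite{DIKL26} give Fourier-analytic sample bounds for the related problem of mean-shift contamination.

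\paragraph{Recovery in Transport Distance.} Deconvolution kernels are classical \cite{Fan91}. Wasserstein rates under polynomial Fourier decay in fixed dimension are studied in \cite{DFM15,RS23}. Without sparsity, recovery from Fourier data has a cost exponential in $d$ \cite{CDH+25}. For $k$ atoms without separation, the moment methods of \cite{DWYZ23,FL23} need accuracy $\eps^{\Omega(k)}$. Bounding transport distance by random multiscale histograms is due to \cite{Cha02,IT03}, and was used for sparse recovery in \cite{IP11}. Hashing by Gaussian projections is from \cite{DIIM04}. We adapt these tools so that the histograms can be deconvolved in polynomial time.

\paragraph{Other Ingredients.} The link between Fourier energy and the mass of small balls is classical \cite{Mat15}, as is the mean-shift step \cite{FH75}. Finding low-variance samples by their proximity appears in \cite{CDKL14}.

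\section{Algorithms for Locating and Weighing Atoms}

Throughout, $c$ is fixed. The letter $C$ denotes a large constant that may change between occurrences. It, the constants in $O(\cdot)$ and the degrees of polynomials depend only on $c$. The notations $\wt O,\wt\Omega$ hide powers of $\log(kAd/\eps)$, or of $\log(Ad/(\gamma\tau\wmin))$ in the separated setting. We write $\Ball(x,r)$ for a closed Euclidean ball.

Algorithms use real arithmetic, can evaluate $\phi_D$, and know the parameters in the statements. They also know a bound $B\ge2$ on the norms of the means, which enters only the running time. We prove success probability $9/10$. As usual, $O(\log(1/\delta))$ repetitions raise it to $1-\delta$, by selecting an output that is close to a majority of the others.

\subsection{Candidate Means}

\begin{lemma}[Heavy Ball]\label{lem:ball}
Let $D$ be $(A,c)$-SFD and $0<r\le\sqrt d$. There is $x^\star\in\R^d$ with
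\[
D(\Ball(x^\star,r))\ge p(r):=\frac1{C\Lambda(r)\log^c(2\Lambda(r))}.
\]
If $D$ is symmetric about the origin, one can take $x^\star=0$.
\end{lemma}

\begin{proof}
Put $\lambda=\log(2\Lambda(r))$ and $\sigma^2=C_0\lambda/r^2$, with $C_0$ large, so that $\sigma\sqrt d\ge1$. Let $X,X'\sim D$ and $t\sim\cN(0,\sigma^2I)$ be independent. By Jensen's inequality,
\[
\E e^{-\sigma^2\|X-X'\|^2/2}=\E|\phi_D(t)|^2\ge A^{-2}(1+\sigma\sqrt d)^{-2c}\ge\frac1{\Lambda(r)(4C_0\lambda)^c}=:2p .
\]
The left side is at most $\Pr[\|X-X'\|\le r]+e^{-C_0\lambda/2}$, and the last term is at most $p$ for large $C_0$. So $\Pr[\|X-X'\|\le r]\ge p$, and some value of $X'$ serves as $x^\star$.

If $D$ is symmetric, then $\phi_D$ is real, continuous and never zero, so $0<\phi_D\le1$. Then $\E e^{-\sigma^2\|X\|^2/2}=\E\phi_D(t)\ge\E\phi_D(t)^2$, and the same argument applies to $X$.
\end{proof}

In general, the ball can be found from $\phi_D$. The next lemma is proved in Appendix~\ref{app:locate}.

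\begin{lemma}[Locating a Heavy Ball]\label{lem:locate}
Suppose $D(\Ball(x^\star,r))\ge p$ for an unknown $x^\star$. Given $r,p,\delta,B'$ and a point $y$, a randomized algorithm outputs a list of $\poly(d/p)\log(2/\delta)$ points, in time $\poly(d/p)\log(2/\delta)\log(2+B'/r)$. If $\|y-x^\star\|\le B'$, then with probability at least $1-\delta$ the list has a point within $45r$ of $x^\star$.
\end{lemma}

\begin{theorem}[Candidate Means]\label{thm:cand}
Let $D$ be $(A,c)$-SFD, $0<r\le\sqrt d$ and $\delta\in(0,1)$. From $n$ samples of $\nu*D$ one can compute a nonempty set $Z$ of at most $n\,\poly(d\Lambda(r))\log(2/\delta)$ points such that, for every $j$,
\[
\Pr[\dist(\mu_j,Z)>r]\le\delta+\exp(-nw_j\,p(r/46)).
\]
The time is polynomial in this size bound and in $\log(2+B/r)$.
\end{theorem}

\begin{proof}
Let $r'=r/46$, and let $\Ball(x^\star,r')$ be the ball of Lemma~\ref{lem:ball}. For each sample $Y_i$, run Lemma~\ref{lem:locate} with radius $r'$, $y=Y_i$ and $B'=B+r'$. Put into $Z$ the point $Y_i$ and the points $Y_i-u$ for all $u$ in the list.

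Except with probability $\exp(-nw_jp(r'))$, some sample has the form $Y_i=\mu_j+X_i$ with $X_i\in\Ball(x^\star,r')$. Then $\|Y_i-x^\star\|\le B'$. With probability at least $1-\delta$ its list contains a point $u$ within $45r'$ of $x^\star$, and $\|Y_i-u-\mu_j\|=\|X_i-u\|\le46r'$.
\end{proof}

\begin{remark}
If $D$ is symmetric, $Z$ can be the sample itself. If we can sample from $D$, the list can consist of $\lceil\log(1/\delta)/p(r')\rceil$ draws from $D$. In both cases none of our algorithms needs $B$.
\end{remark}

\subsection{Smooth Multiscale Histograms}\label{sec:hist}

Let $N\ge d$ be a sufficiently large parameter, and put
\[
q=\lceil20\log N\rceil,\qquad m=\lceil10\log N/\log q\rceil .
\]
Then $q\ge64$, $2m\le q$ and $N^{10}\le q^m\le qN^{10}$. In particular $q^{O(m)}=\poly(N)$.

\paragraph{A smooth interval.} Let $\zeta$ be a sum of $q$ independent uniform variables on $[-q^{-2},q^{-2}]$, and define
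\[
\psi(u)=\Pr\big[u+\zeta\in[0,1)+q\Z\big]=\sum_{\xi\in\Z}\wh\psi_\xi\, e^{2\pi\ii\xi u/q}.
\]
The translates $\psi(\cdot-b)$, $0\le b<q$, sum to $1$, and $\psi$ vanishes outside $\mathcal I=[-1/q,1+1/q]+q\Z$. Each summand of $\zeta$ has density $q^2/2$ on its interval, so the density of $\zeta$ is at most $q^2/2$ and its derivative is at most $q^4/4$ in absolute value. Also, shifting a summand by $v$ changes its law by at most $q^2|v|$ in $L^1$. Hence
\begin{equation}\label{eq:smooth}
|\psi'|\le q^2,\qquad|\psi''|\le q^4,\qquad\sum_{b=0}^{q-1}|\psi(u-b)-\psi(u'-b)|\le q^2|u-u'| .
\end{equation}
The characteristic function of $\zeta$ gives $|\wh\psi_\xi|\le q^{-1}(q^3/(2\pi|\xi|))^q$. Together with Parseval's identity and $\int_0^q\psi^2\le\int_0^q\psi=1$, this yields
\begin{equation}\label{eq:coeff}
\sum_\xi|\wh\psi_\xi|^2\le1/q,\qquad\sum_{|\xi|>q^3}|\wh\psi_\xi|\le e^{-q}.
\end{equation}

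\paragraph{Cells and histograms.} For an affine map $h:\R^d\to\R^M$ and a \emph{cell} $b\in\{0,\dots,q-1\}^M$, let
\[
\psi_b(x)=\prod_{a=1}^M\psi(h_a(x)-b_a).
\]
These functions form a partition of unity. We say that $x$ \emph{touches} $b$ if $h(x)-b\in\mathcal I^M$. Otherwise $\psi_b$ vanishes near $x$.

Fix $1\le J\le q$. For $0\le\ell\le J$ let $r_\ell=2^{-\ell}$ and $h^{(\ell)}(x)=P_\ell x+\theta_\ell$. Here $P_\ell\in\R^{m\times d}$ has $\cN(0,r_\ell^{-2})$ entries, $\theta_\ell$ is uniform in $[0,q)^m$, and all choices are independent. For $\ell\ge1$, the \emph{histogram} $H_\ell\nu=(\int\psi_b\,d\nu)_b$ is taken with respect to the stacked map $(h^{(\ell-1)},h^{(\ell)})$. It is a probability vector with $q^{2m}$ entries.

We use two simple facts. First, over the random shifts, a fixed point satisfies
\begin{equation}\label{eq:touch}
\E[\text{number of cells of }H_\ell\text{ that it touches}]=(1+2/q)^{2m}\le8 .
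\end{equation}
Second, a Gaussian vector $g\in\R^m$ with any mean and with covariance $\succeq q^2I$ satisfies
\begin{equation}\label{eq:collide}
\Pr\big[g\in[-2,2]^m+q\Z^m\big]\le(8/q)^m\le q^{-m/2}\le N^{-5}.
\end{equation}
Indeed, $g$ is $\cN(0,q^2I)$ plus an independent vector, and by unimodality the density of $\cN(0,q^2)$ modulo $q$ is at most $1/q+1/(\sqrt{2\pi}q)\le 2/q$.

\begin{lemma}[Histograms Determine Transport Distance]\label{lem:embed}
Fix $\cX\subset\R^d$ with $|\cX|\le N$. With probability $1-O(1/N)$, all probability measures $\nu,\nu'$ on $\cX$ satisfy
\begin{align}
r_\ell\|H_\ell\nu-H_\ell\nu'\|_1&\le q^4\,W(\nu,\nu')\qquad(1\le\ell\le J),\label{eq:upper}\\
W(\nu,\nu')&\le2qr_J+4q\sum_{\ell=1}^Jr_\ell\|H_\ell\nu-H_\ell\nu'\|_1 .\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
By Gaussian tails, \eqref{eq:collide} and a union bound, the following hold for all $\ell$ and all $x,y\in\cX$ with the stated probability.
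\begin{itemize}
\item[(i)] $\|P_\ell(x-y)\|_\infty\le q\|x-y\|/r_\ell$.
\item[(ii)] If $x$ and $y$ touch a common cell of $h^{(\ell)}$, then $\|x-y\|\le qr_\ell$.
\end{itemize}
The vector $H_\ell\delta_x$ is a product distribution on $2m\le q$ coordinates. So \eqref{eq:smooth} and (i) give $\|H_\ell\delta_x-H_\ell\delta_y\|_1\le\min\{2,q^4\|x-y\|/r_\ell\}$. Integrating over an optimal coupling proves \eqref{eq:upper}.

By duality, $W(\nu,\nu')=\int f\,d(\nu-\nu')$ for a $1$-Lipschitz $f:\cX\to[0,1]$. For each cell $b$ of $h^{(\ell)}$ touched by $\cX$, choose a point $x_{\ell,b}\in\cX$ that touches it. Write $\psi^{(\ell)}_b$ for the cell functions of $h^{(\ell)}$, and put $f_\ell=\sum_bf(x_{\ell,b})\psi_b^{(\ell)}$. By (ii), $|f-f_J|\le qr_J$ on $\cX$. On $\cX$ we also have
\[
f_\ell-f_{\ell-1}=\sum_{b',b}\big(f(x_{\ell,b})-f(x_{\ell-1,b'})\big)\,\psi^{(\ell-1)}_{b'}\psi^{(\ell)}_b .
\]
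Only pairs $(b',b)$ touched by a common point of $\cX$ contribute, and by (ii) their coefficients are at most $3qr_\ell$ in absolute value. Thus $\int(f_\ell-f_{\ell-1})\,d(\nu-\nu')\le3qr_\ell\|H_\ell\nu-H_\ell\nu'\|_1$. Finally, $f_0$ is a combination of the cell functions of $H_1$ with coefficients in $[0,1]$, and $1\le qr_1$. Summing proves \eqref{eq:lower}.
\end{proof}

Let $K=q^2k$, and let $\|v\|_{(K)}$ be the sum of the $K$ largest absolute values of the entries of $v$. This is a norm, and $\|v\|_{(K)}\le\min\{\|v\|_1,\sqrt K\|v\|_2,K\|v\|_\infty\}$.

\begin{lemma}[Deconvolving the Histograms]\label{lem:est}
Let $D$ be $(A,c)$-SFD and $k\le N$. From $n$ samples of $\nu*D$ one can compute, in time $\poly(n,N)$, vectors $\wh H_1,\dots,\wh H_J$ such that with probability $1-O(1/q)$,
\[
\|\wh H_\ell-H_\ell\nu\|_{(K)}\le q^C\sqrt{k\Lambda(r_\ell)/n}+1/N\qquad\text{for all }\ell .
\]
\end{lemma}

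\begin{proof}
Condition on the matrices, and assume that every entry of every $P_\ell$ is at most $q/r_\ell$ in absolute value. This fails with probability $O(1/N)$. Fix $\ell$ and write the stacked map as $h(x)=Px+\theta$. For $\xi\in\Z^{2m}$ with $\|\xi\|_\infty\le q^3$, put $\wh\psi_\xi=\prod_a\wh\psi_{\xi_a}$ and $t_\xi=2\pi P^\top\xi/q$. Then $\|t_\xi\|\le2\pi q^4\sqrt d/r_\ell$. Define
\[
\Psi_b(y)=\sum_{\|\xi\|_\infty\le q^3}\frac{\wh\psi_\xi}{\phi_D(t_\xi)}\,e^{2\pi\ii\ip\xi{h(y)-b}/q},\qquad(\wh H_\ell)_b=\frac1n\sum_{i=1}^n\Psi_b(Y_i).
\]
The function $\Psi_b$ is real by conjugate symmetry, and it has $\poly(N)$ terms.

For $X\sim D$, the expectation $\E\Psi_b(\mu+X)$ is the truncated Fourier series of $\psi_b$ at $\mu$. By \eqref{eq:coeff} it differs from $\psi_b(\mu)$ by at most $(1+e^{-q})^{2m}-1\le N^{-10}$. So the bias of $\wh H_\ell$ has $\|\cdot\|_{(K)}$-norm at most $1/N$.

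The characters of $\theta$ are orthonormal. Hence, for every $y$, \eqref{eq:coeff} gives
\[
\E_\theta\sum_b\Psi_b(y)^2=q^{2m}\sum_\xi\frac{|\wh\psi_\xi|^2}{|\phi_D(t_\xi)|^2}\le\max_\xi|\phi_D(t_\xi)|^{-2}\le q^C\Lambda(r_\ell).
\]
The samples are independent of $\theta$, so $\E\|\wh H_\ell-\E[\wh H_\ell\mid\theta]\|_2^2\le q^C\Lambda(r_\ell)/n$. Apply Markov's inequality with failure probability $q^{-2}$ for each $\ell$, and use $\|\cdot\|_{(K)}\le\sqrt K\|\cdot\|_2$.
\end{proof}

\section{Application I: Learning SFD Mixture Models}

\subsection{Learning without Separation}

\begin{theorem}\label{thm:W}
Let $D$ be $(A,c)$-SFD, let $\nu$ have at most $k$ atoms, and let $0<\eps\le1/2$. There is an algorithm that takes $n=\wt O(kA^2d^c/\eps^{2\max\{c,1\}})$ samples from $\nu*D$, runs in time $\poly(n,d,\log B)$, and outputs a probability measure $\wh\nu$ with at most $k$ atoms. With probability at least $9/10$, $W(\nu,\wh\nu)\le\eps$.
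\end{theorem}

\begin{proof}
Let $\eps_0=r_J=2^{-J}$, to be chosen at the end. Put $n=\lceil kA^2d^c\eps_0^{-2\max\{c,1\}}\rceil$ and $N=(kAd/\eps_0)^C$, and define $q,m,K$ as in Section~\ref{sec:hist}. Since $\eps_0\le r_\ell\le1$,
\begin{equation}\label{eq:n}
k\Lambda(r_\ell)/n\le(\eps_0/r_\ell)^2\le\eps_0/r_\ell\qquad(1\le\ell\le J).
\end{equation}
Each of the four events used below fails with probability $O(1/q)$. This is small when the constant in $N$ is large.

\emph{Step 1: candidates.} Let $Z$ be the union of the sets of Theorem~\ref{thm:cand} for $r=r_1,\dots,r_J$ and $\delta=\eps_0$. Then $|Z|+k\le N$. Let $\nu_Z$ be obtained by moving each atom of $\nu$ to a nearest point of $Z$. We have $\min\{1,u\}\le r_J+\sum_{\ell=1}^Jr_\ell\mathbf 1[u>r_\ell]$ for $u\ge0$, and $we^{-nwp}\le1/(np)$. Therefore
\[
\E\,W(\nu,\nu_Z)\le\eps_0+\sum_{\ell=1}^Jr_\ell\Big(\eps_0+\frac k{n\,p(r_\ell/46)}\Big)\le q^C\eps_0
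\]
by \eqref{eq:n}. By Markov's inequality we may assume that
\begin{equation}\label{eq:need1}
W(\nu,\nu_Z)\le q^C\eps_0 .
\end{equation}

\emph{Step 2: histograms.} Draw the maps $h^{(\ell)}$ and compute the $\wh H_\ell$. By Lemma~\ref{lem:est} and \eqref{eq:n} we may assume that
\begin{equation}\label{eq:need2}
r_\ell\|\wh H_\ell-H_\ell\nu\|_{(K)}\le q^C\eps_0\qquad\text{for all }\ell .
\end{equation}
We may also assume the conclusion of Lemma~\ref{lem:embed} for $\cX=Z\cup\supp\,\nu$. By \eqref{eq:touch} and Markov's inequality, we may assume that each $H_\ell\nu$ has at most $K$ nonzero entries.

\emph{Step 3: fitting.} Over probability measures $\nu'$ on $Z$, minimize
\[
\mathrm{cost}(\nu')=\sum_{\ell=1}^Jr_\ell\|\wh H_\ell-H_\ell\nu'\|_{(K)}
\]
to within an additive $\eps_0$, and call the result $\wt\nu$. This is a linear program of size $\poly(N)$, because $\|v\|_{(K)}=\min_{u\ge0}\{Ku+\sum_b(|v_b|-u)_+\}$. Its coefficients can be rounded to $O(\log N)$ bits of precision.

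By \eqref{eq:need2}, $\mathrm{cost}(\nu)\le q^C\eps_0$. By \eqref{eq:upper} and \eqref{eq:need1}, a bound of the same form holds for $\nu_Z$, and hence for $\wt\nu$. The vector $H_\ell\nu-H_\ell\wt\nu$ sums to zero and has at most $K$ positive entries. Its $\ell_1$ norm is therefore at most twice its $\|\cdot\|_{(K)}$ norm. Now \eqref{eq:lower} gives
\[
W(\nu,\wt\nu)\le2q\eps_0+8q\big(\mathrm{cost}(\nu)+\mathrm{cost}(\wt\nu)\big)\le q^C\eps_0 .
\]

\emph{Step 4: reducing to $k$ atoms.} The $k$-median problem in a finite metric space with nonnegative demands has a polynomial-time constant-factor approximation \cite{CGTS02}. Apply it to $Z$, with metric $\min\{1,\|x-y\|\}$ and demands $\wt\nu$. Let $\wh\nu$ move each demand to its nearest center. The support of $\nu_Z$ is a feasible set of centers, so $W(\wt\nu,\wh\nu)\le C\,W(\wt\nu,\nu_Z)\le q^C\eps_0$.

Altogether $W(\nu,\wh\nu)\le q^C\eps_0$, where $q=O(\log(kAd/\eps_0))$. This is at most $\eps$ for some $\eps_0=\wt\Omega(\eps)$.
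\end{proof}

\subsection{Recovering Every Component}\label{sec:sep}

\begin{theorem}\label{thm:sep}
Let $D$ be $(A,c)$-SFD, $0<\gamma\le\sqrt d$ and $0<\tau\le1/3$. Suppose that the means are at pairwise distance at least $\gamma$ and that all weights lie in $[\wmin,\wmax]$. There is an algorithm that takes
\[
n=\wt O\Big(\frac{\wmax\,\Lambda(\gamma)}{\wmin^2\,\tau^2}\Big)
\]
samples from $\nu*D$ and runs in time $\poly(n,d,\log(2+B/\gamma))$. With probability at least $9/10$ it outputs $k$ pairs $(\wh w_j,\wh\mu_j)$ which, after relabeling, satisfy $\|\wh\mu_j-\mu_j\|\le\tau\gamma$ and $|\wh w_j-w_j|\le\tau w_j$ for all $j$.
\end{theorem}

\begin{proof}
Put $\eta=\tau\wmin/100$, $\sigma=C\sqrt{\log(d/\eta)}/\gamma$ and $\kappa(x)=e^{-\sigma^2\|x\|^2/2}$. Note that $k\le1/\wmin$. Apply Theorem~\ref{thm:cand} to $\wt O(\Lambda(\gamma)/\wmin)$ samples, with $r=1/(2\sigma)$ and $\delta=\wmin/100$. With probability at least $0.98$, the set $Z$ has a point within $1/(2\sigma)$ of every mean. Fix $Z$; the remaining samples are fresh.

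\emph{The statistic.} Let $v(t)=(1,-\ii t/\sigma)\in\mathbb C^{d+1}$. For $t\sim\cN(0,\sigma^2I)$ we have $\E[v(t)e^{\ii\ip tx}]=\kappa(x)(1,\sigma x)$. Draw $M$ independent such frequencies and put
\[
\Phi(y)=\frac1M\sum_{a=1}^M\frac{v(t_a)e^{\ii\ip{t_a}y}}{\phi_D(t_a)},\qquad F(z)=\sum_jw_j\,\kappa(\mu_j-z)\,\big(1,\sigma(\mu_j-z)\big).
\]
For $Y\sim\nu*D$, the vector $\E_Y\Phi(Y-z)$ is an average of $M$ independent terms with mean $F(z)$ and second moment at most $d+1$. If $M\ge C|Z|d/\eta^2$, then with probability at least $0.99$ it is within $\eta/3$ of $F(z)$ for all $z\in Z$.

\emph{The variance.} Let $E$ be the $k(d+1)\times M$ matrix whose $a$-th column is $M^{-1/2}\big(v(t_a)e^{\ii\ip{t_a}{\mu_j}}\big)_{j\in[k]}$. The diagonal blocks of $\E[EE^*]$ are identity matrices. For $j\ne j'$ and $x=\mu_j-\mu_{j'}$, the entries of block $(j,j')$ have modulus at most
\[
(1+\sigma^2\|x\|^2)\,\kappa(x)\le\frac1{2k(d+1)} .
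\]
Each entry of $EE^*$ has variance at most $3/M$. So if also $M\ge Ck^2d^2$, then $\|EE^*\|\le2$ with probability at least $0.99$. By Markov's inequality, with probability at least $0.99$,
\[
R^2:=\frac1M\sum_a|\phi_D(t_a)|^{-2}\le CA^2(\sigma^2d)^c=\wt O(\Lambda(\gamma)).
\]
For any $x$, the stacked vector $(\Phi(\mu_j+x))_j$ is the image under $E$ of $\big(M^{-1/2}e^{\ii\ip{t_a}x}/\phi_D(t_a)\big)_a$, which has norm $R$. Consequently
\[
\E_Y\|\Phi(Y-z)\|^2=\E_{X\sim D}\sum_jw_j\|\Phi(\mu_j+X-z)\|^2\le2\wmax R^2 .
\]
Estimate the real part of each coordinate of $\E_Y\Phi(Y-z)$ by a median of means. Except with probability $\delta'$, its squared error is $O(\log(1/\delta')/n)$ times the variance of that coordinate. Take $\delta'=1/(100(d+1)|Z|)$ and sum over the coordinates. With $n=\wt O(\wmax\Lambda(\gamma)/\eta^2)$ samples we obtain vectors $\wh F(z)=(\wh F_0(z),\wh F_1(z))\in\R\times\R^d$ within $2\eta/3$ of $F(z)$ for all $z\in Z$.

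\emph{Decoding.} Fix $z\in Z$ and let $\mu_j$ be its nearest mean. Put $u=\sigma(\mu_j-z)$ and $\beta=w_je^{-\|u\|^2/2}$. All other means are at distance at least $\gamma/2$ from $z$, so together they contribute at most $\eta/3$ to $F(z)$. Thus
\[
\|\wh F(z)-\beta(1,u)\|\le\eta .
\]
Keep $z$ if $\wh F_0\ge\wmin/2$ and $\|\wh F_1\|\le\wh F_0$. For a kept point, compute
\[
\wh u=\wh F_1/\wh F_0,\qquad\wh\mu=z+\wh u/\sigma,\qquad\wh w=\wh F_0\,e^{\|\wh u\|^2/2}.
\]
If $\|u\|\le1/2$, then $\beta\ge0.88\wmin$ and $z$ is kept. So every mean has a kept candidate.

Conversely, let $z$ be kept. Then $\beta\ge0.49\wmin$ and $\|\wh u\|\le1$. The identity $\beta(\wh u-u)=(\beta-\wh F_0)\wh u+(\wh F_1-\beta u)$ gives $\|\wh u-u\|\le2\eta/\beta\le\tau/24$. Hence $\|\wh\mu-\mu_j\|\le\tau\gamma/24$. Also
\[
|\log(\wh w/w_j)|\le|\log(\wh F_0/\beta)|+\tfrac12\big|\|\wh u\|^2-\|u\|^2\big|\le\tau/10 .
\]
Two estimates therefore belong to the same component exactly when their distance is less than $\gamma/2$. Output one from each group.
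\end{proof}

\subsection{Matching Lower Bounds}

\begin{theorem}\label{thm:lb}
Let $A\ge4$. In each case below there is a symmetric, finitely supported $(A,c)$-SFD distribution $D$ on $\R^d$ for which the bound holds for all estimators, regardless of running time.
\begin{itemize}
\item[(a)] Let $\gamma\le\sqrt d$, $\tau\le1/3$ and $8\wmin\le\wmax\le1/\big((2d)^C\log(A+1/\gamma)\big)$. The guarantee of Theorem~\ref{thm:sep} requires $\wt\Omega\big(\wmax\Lambda(\gamma)/(\wmin^2\tau^2)\big)$ samples. For $\tau=1/3$ this holds even if only the means are requested.
\item[(b)] Let $\eps\le1/200$ and $k\ge(2d)^{C\log(2d)}\log(A/\eps)$. Achieving $W(\nu,\wh\nu)\le\eps$ with probability $9/10$ for all $\nu$ with at most $k$ atoms requires $\wt\Omega(kA^2d^c/\eps^{2\max\{c,1\}})$ samples.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:smallk}
A distribution on a coordinate subspace keeps its SFD parameters. So for $\gamma\le1$ the theorem remains true with any $d_0\le d$ in place of $d$, in both the hypothesis and the bound. Taking $d_0=1$, our upper bounds are within a factor $\wt O(d^c)$ of optimal as soon as $k$, respectively $1/\wmax$, is logarithmically large.
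\end{remark}

\paragraph{The hard distribution.} All measures will live on $\gamma\Z^d$, which we identify with $\Z\times\Z^{d-1}$. Let $L=\lceil\log_2(A(1+1/\gamma)^c)\rceil$. On $\Z$ define
\[
G(y)=4^{-L}\binom{2L}{L+y},\qquad f(y)=(-1)^yG(y).
\]
Their Fourier transforms are $\cos^{2L}(u/2)$ and $\sin^{2L}(u/2)$. In particular $\sum_yf(y)=0$. Also $\|f\|_1=1$ and $1/(2\sqrt L)\le G(0)=\max G\le1/2$.

Let $U^s$ be the law of the $s$-step simple random walk on $\Z^{d-1}$. For even $s$ with $2\le s\le d-1$, put
\[
T_1=\frac1{\gamma\sqrt L},\quad T_2=\frac1\gamma\sqrt{\frac{d-1}s},\quad\alpha_1=\frac2{A(1+T_1)^c},\quad\alpha_2=\frac12\Big(\frac{1+T_1}{1+T_2}\Big)^c .
\]
Then $T_1\le T_2$ and $\alpha_1,\alpha_2\le1/2$. Define
\[
D_1=\alpha_1\delta_0+(1-\alpha_1)G,\qquad D_2=\alpha_2\delta_0+(1-\alpha_2)U^s,\qquad D=D_1\otimes D_2 .
\]
When $d$ is bounded in terms of $c$, we also allow $s=0$, with $\alpha_2=1$ and $D_2=\delta_0$.

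\begin{lemma}\label{lem:hard}
The distribution $D$ is $(A,c)$-SFD. Moreover,
\[
\|f*D_1\|_2\le2\alpha_1,\qquad\alpha_1^2(\alpha_2^2+d^{-c})\le C\,(L(s+1))^c/\Lambda(\gamma).
\]
\end{lemma}

\begin{proof}
The transforms of $G$ and $U^s$ are nonnegative, since $s$ is even. Their covariances on $\gamma\Z^d$ are $\gamma^2L/2$ and $\gamma^2sI/(d-1)$. So the factor of $\phi_D(t)$ that comes from $D_i$ is always at least $\alpha_i$, and by $\cos u\ge1-u^2/2$ it is at least $1/2$ when $\|t\|\le T_i$. Hence
\[
\phi_D(t)\ge\begin{cases}1/4\ge A^{-1},&\|t\|\le T_1,\\ \alpha_1/2=A^{-1}(1+T_1)^{-c},&T_1\le\|t\|\le T_2,\\ \alpha_1\alpha_2=A^{-1}(1+T_2)^{-c},&\|t\|\ge T_2 .\end{cases}
\]
This proves SFD. For $s=0$, read $T_2=\infty$ here.

The transform of $f*D_1$ lies between $0$ and $\alpha_1+4^{-L}\le2\alpha_1$, so Parseval's identity gives the first inequality. For $s\ge2$ we have $\alpha_2\ge\frac12(T_1/T_2)^c\ge\frac12(Ld)^{-c/2}$. Therefore
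\[
\alpha_1^2(\alpha_2^2+d^{-c})\le5L^c(\alpha_1\alpha_2)^2\le5L^cA^{-2}T_2^{-2c},
\]
which gives the second inequality. For $s=0$, use $\alpha_1\le2A^{-1}T_1^{-c}$ and $d=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a)]
Let $s$ be the least even integer that is at least $\max\{c,2\}$. If it exceeds $d-1$, take $s=0$ instead. A walk of $2s$ steps returns to the origin only if its steps can be matched into opposite pairs. So, for $s\ge2$,
\[
\|U^s\|_2^2=U^{2s}(0)\le\frac{(2s-1)!!}{(2(d-1))^s}\le Cd^{-c}.
\]
In all cases, then, $\|D_2\|_2^2\le C(\alpha_2^2+d^{-c})$.

Let $\Gamma=\{(y,x):|y|\le3L,\ \|x\|_1\le2s\}$. It has at most $7L(2d)^{2s}$ points, so $|\Gamma|\wmax\le1/2$ by hypothesis. Take two disjoint translates of $\Gamma$, with centers $z_0$ and $z_1$. Let $\pi$ give weight $2\wmin$ to the centers and weight $\wmax/2$ to the other points of the translates. The remaining mass is at least $1/2$. Place it on further lattice points, with weights in $[\wmax/2,\wmax]$.

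Let $g=(f\otimes\delta_0)/G(0)$, so that $|g|\le g(0)=1$. For $i=0,1$ define
\[
\nu_i=\pi-\beta\,g(\cdot-z_i),\qquad\text{where }\beta=\begin{cases}8\tau\wmin,&\tau\le1/8,\\2\wmin,&\tau>1/8.\end{cases}
\]
These are probability measures with the same number of atoms. They are $\gamma$-separated, and their nonzero weights lie in $[\wmin,\wmax]$. No output is valid for both. Indeed, an estimate within $\gamma/3$ of a lattice point determines that point. If $\tau>1/8$, the supports differ. Otherwise the two weights at $z_0$ have ratio $1-4\tau<(1-\tau)/(1+\tau)$.

Let $Q_i=\nu_i*D$. If $Q_0(z)\ne Q_1(z)$, then $z-\supp\,D$ lies in one translate of $\Gamma$. There $\nu_1\ge\wmax/4$, except possibly at the center. Every atom of $D$ has mass at most $3/4$, so $Q_1(z)\ge\wmax/16$. By Lemma~\ref{lem:hard},
\[
\chi^2(Q_0\|Q_1)\le\frac{32\beta^2}{\wmax}\|g*D\|_2^2\le\frac{CL\beta^2}{\wmax}\,\alpha_1^2(\alpha_2^2+d^{-c})\le\frac{CL^{c+1}\wmin^2\tau^2}{\wmax\Lambda(\gamma)} .
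\]
The laws of $n$ samples have total variation distance at most $\sqrt{n\chi^2/2}$, and a successful estimator forces this distance to be at least $4/5$.
\end{proof}

For part (b) we must hide a constant fraction of the mass. We use Assouad's lemma in the following form, where $\Ham$ is Hamming distance.

\begin{fact}\label{fact:assouad}
Suppose $W(\nu_\omega,\nu_{\omega'})\ge\Delta\cdot\Ham(\omega,\omega')/M$ for all $\omega,\omega'\in\{\pm1\}^M$. Suppose that the laws of the data have total variation distance at most $1/3$ whenever $\Ham(\omega,\omega')=1$. Then for every estimator there is $\omega$ with $\Pr[W(\wh\nu,\nu_\omega)\ge\Delta/12]\ge1/5$.
\end{fact}

\begin{proof}
Draw $\omega$ uniformly, and let $\nu_{\wh\omega}$ be closest to $\wh\nu$. Each bit of $\wh\omega$ is wrong with probability at least $1/3$. So $\Ham(\omega,\wh\omega)\ge M/6$ with probability at least $1/5$. Finally, $W(\wh\nu,\nu_\omega)\ge W(\nu_{\wh\omega},\nu_\omega)/2$.
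\end{proof}

From now on, let $s$ be the least even integer that is at least $\max\{2,c\log_2d\}$. If $s^2>d-1$, then $d=O(1)$, and we take $s=0$ instead. Let $S\subset\{0,\pm1\}^{d-1}$ be the set of vectors with exactly $s$ nonzero entries, and let $\pi_2=(\delta_0+U^s)/2$.

\begin{lemma}[Masking]\label{lem:mask}
The measure $\pi_2$ has at most $4|S|$ atoms. For every $x\in S$ we have $\pi_2(x)\ge1/(4|S|)$ and
\[
\sum_z\frac{D_2(z-x)^2}{(\pi_2*D_2)(z)}\le C(s+1)\,|S|\,(\alpha_2^2+d^{-c}).
\]
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. Otherwise put $d'=d-1\ge s^2$. Then $U^s(x)=s!/(2d')^s$, and $|S|\,U^s(x)=\prod_{i<s}(1-i/d')\ge1/2$. The support of $U^s$ contains $0$. Its size is at most the number of multisets of $s$ steps, which is $\binom{2d'+s-1}s\le e^{1/2}(2d')^s/s!\le4|S|$.

Consider a walk of $2s$ steps, and condition on the multiset of its steps. The first $s$ steps are a uniformly random half of them. They sum to $x$ exactly when they are the $s$ signed unit vectors that make up $x$. Let $m_1,\dots,m_s$ be the multiplicities of these vectors in the multiset. Since $\sum_im_i\le2s$, the conditional probability of this event is
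\[
\prod_im_i\Big/\binom{2s}s\le2^s\Big/\binom{2s}s\le(2s+1)2^{-s}\le(2s+1)d^{-c}.
\]
The endpoint of the walk is a function of the multiset. Hence, for every $z$,
\[
U^s(x)\,U^s(z-x)\le(2s+1)\,d^{-c}\,U^{2s}(z).
\]
Now $\pi_2*D_2\ge(U^s+U^{2s})/4$ and $D_2(z-x)^2\le2\alpha_2^2\mathbf 1[z=x]+2U^s(z-x)^2$. So the sum in the lemma is at most
\[
\frac{8\alpha_2^2}{U^s(x)}+8\sum_z\frac{U^s(z-x)^2}{U^{2s}(z)}\le\frac{8\big(\alpha_2^2+(2s+1)d^{-c}\big)}{U^s(x)},
\]
and $1/U^s(x)\le2|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(b)]
Take $(\gamma,\tau)=(200\eps,1/2)$ if $c\ge1$, and $(\gamma,\tau)=(1,100\eps)$ if $c<1$. In both cases $\gamma\le1$, $\tau\le1/2$ and $\gamma\tau=100\eps$.

Let $\pi_1$ be the average of $G$ and the uniform distribution on $\{-3L,\dots,3L\}$. Then $\pi_1\otimes\pi_2$ has at most $28L|S|$ atoms. Since $|S|\le(2d)^s$, the hypothesis on $k$ gives $R:=\lfloor k/(28L|S|)\rfloor\ge1$. Let $\pi$ be the average of $R$ translates of $\pi_1\otimes\pi_2$ with disjoint supports.

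Each translate and each $x\in S$ give a translated copy of $f\otimes\delta_x$. Call these copies $f_1,\dots,f_M$, where $M=R|S|\ge k/(56L)$. Their supports are disjoint, and $\pi\ge|f_i|/(8M)$ by Lemma~\ref{lem:mask}. Thus
\[
\nu_\omega=\pi+\frac\tau{8M}\sum_{i=1}^M\omega_if_i\qquad(\omega\in\{\pm1\}^M)
\]
is a probability measure with at most $k$ atoms, and $\nu_\omega\ge\pi/2$. On $\gamma\Z^d$, the distance $W$ is at least $\gamma$ times total variation distance. So the first hypothesis of Fact~\ref{fact:assouad} holds with $\Delta=\gamma\tau/8>12\eps$.

Let $\omega$ and $\omega'$ differ in one bit. After a translation, $\nu_\omega*D-\nu_{\omega'}*D$ equals $\pm\frac\tau{4M}(f*D_1)\otimes D_2(\cdot-x)$, and
\[
\nu_{\omega'}*D\ge\frac1{2R}(\pi_1*D_1)\otimes(\pi_2*D_2).
\]
On the support of $f*D_1$ we have $\pi_1*D_1\ge1/(14L)$. Lemmas~\ref{lem:hard} and~\ref{lem:mask} give
\[
\chi^2(\nu_\omega*D\,\|\,\nu_{\omega'}*D)\le\frac{C\tau^2}{M^2}\,RL\alpha_1^2\,(s+1)|S|(\alpha_2^2+d^{-c})\le\frac{C(L(s+1))^{c+2}\,\tau^2}{k\Lambda(\gamma)} .
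\]
By Fact~\ref{fact:assouad}, success probability $9/10$ requires $n=\wt\Omega(k\Lambda(\gamma)/\tau^2)$. This is the stated bound.
\end{proof}

\section{Application II: Optimal Learning of Laplace Mixtures}

In this section $\phi_D(t)=(1+\|t\|^2/2)^{-1}$. Equivalently, $D$ is the law of $X=\sqrt V\,g$, where $V$ is exponential with mean $1$ and $g\sim\cN(0,I)$ is independent of $V$. For $r\le1$,
\begin{equation}\label{eq:lapball}
\Pr[\|X\|\le r]\ge\Pr[V\le r^2/(2d)]\cdot\Pr[\|g\|^2\le2d]\ge r^2/(8d).
\end{equation}

\begin{theorem}\label{thm:laplace}
Let $\nu$ have at most $k$ atoms, and let $0<\eps\le1/14$. All guarantees below are with probability $9/10$.
\begin{itemize}
\item[(a)] If $d\ge C\log(k/\eps)$, then $\wt O(kd/\eps^2)$ samples and $\poly(kd/\eps)$ time suffice to find $\wh\nu$ with at most $k$ atoms and $W(\nu,\wh\nu)\le\eps$.
\item[(b)] Let $0<w\le1$ and $d\ge C\log(1/(w\eps))$. Take $n=\lceil C_1d\log(2/w)/(w\eps^2)\rceil$ samples, for a large constant $C_1$, and keep those that have another sample within $\eps/4$. Then every kept sample is within $\eps$ of a mean, and every mean of weight at least $w$ is within $\eps$ of a kept sample.
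\item[(c)] For all $k$ and $d$, achieving $W(\nu,\wh\nu)\le\eps$ requires $\Omega\big(kd/(\eps^2\log(d/\eps))\big)$ samples. This holds even for equal weights and well-separated means, and even if each sample is labeled by its component.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Follow the proof of Theorem~\ref{thm:W} with $n=\lceil kd/\eps_0^2\rceil$, $N=(kd/\eps_0)^{O(1)}$, and $Z$ equal to the sample. Only \eqref{eq:need1} and \eqref{eq:need2} need new proofs. Since $kd/(nr_\ell^2)\le(\eps_0/r_\ell)^2$, inequality \eqref{eq:need1} follows as before, using \eqref{eq:lapball} in place of Theorem~\ref{thm:cand}.

For \eqref{eq:need2}, define $\wh H_\ell$ from the untruncated kernel $\Psi_b=\psi_b-\frac12\nabla^2\psi_b$, where $\nabla^2$ is the Laplacian. The Fourier series of $\Psi_b$ converges absolutely, and termwise $\E\Psi_b(\mu+X)=\psi_b(\mu)$. So $\wh H_\ell$ is unbiased. This kernel is local: $\Psi_b(y)=0$ unless $y$ touches $b$.

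The hypothesis on $d$ makes $d/q$ a large constant or more. An $m\times d$ standard Gaussian matrix has least singular value at least $\sqrt d-\sqrt m-u$ with probability at least $1-e^{-u^2/2}$ \cite{DS01}. So we may condition on matrices $P_\ell$ that have entries at most $q/r_\ell$ in absolute value and satisfy $P_\ell P_\ell^\top\succeq dI/(4r_\ell^2)$. Fix $\ell$. By \eqref{eq:smooth} and the chain rule,
\[
|\Psi_b|\le1+\tfrac12(2m)^2\cdot q^4\cdot q^2d/r_\ell^2\le q^8d/r_\ell^2=:\lambda .
\]
Call a sample \emph{near} if its scale satisfies $V\le V_0:=4q^2r_\ell^2/d$, and \emph{far} otherwise. Split $\wh H_\ell-H_\ell\nu$ into the contributions of near and far samples, each centered at its expectation given the hash maps.

By \eqref{eq:touch}, the near part has expected squared $\ell_2$ norm at most $8\lambda^2V_0/n\le q^Cd/(nr_\ell^2)$. Except with probability $q^{-2}$, its $\|\cdot\|_{(K)}$-norm is therefore at most $q^C\eps_0/r_\ell$.

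Given its component and its scale, a far sample $Y$ has $h^{(\ell)}(Y)$ Gaussian with covariance $\succeq q^2I$. By \eqref{eq:collide}, it touches a given cell with probability at most $N^{-5}$. For the same reason, except with probability $n^2N^{-5}$, no two far samples touch a common cell. Then each entry of the far part is at most $\lambda/n+\lambda N^{-5}\le2\lambda/n$ in absolute value. Its $\|\cdot\|_{(K)}$-norm is at most $2K\lambda/n\le q^C(\eps_0/r_\ell)^2$. A union bound over $\ell$ proves \eqref{eq:need2}.

(b) Write $Y_i=\mu_{j(i)}+\sqrt{V_i}\,g_i$. Given the components and scales, $Y_i-Y_{i'}$ is Gaussian with covariance $(V_i+V_{i'})I$. A ball of given radius has the largest Gaussian mass when it is centered at the mean. So with probability $1-n^2e^{-\Omega(d)}\ge0.95$, for all $i\ne i'$,
\[
\|g_i\|\le2\sqrt d\qquad\text{and}\qquad\|Y_i-Y_{i'}\|\ge\tfrac12\sqrt{(V_i+V_{i'})d}.
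\]
A kept sample then has $\sqrt{V_id}\le\eps/2$, so it is within $\eps$ of its mean. By \eqref{eq:lapball}, with probability at least $0.95$ each of the at most $1/w$ means of weight at least $w$ has two samples within $\eps/8$. Both are kept.

(c) Let $\rho=7\eps/\sqrt d$. Take equal weights and means $\mu_j=10je_1+\rho\,\omega_j$, with $\omega_j\in\{\pm1\}^d$. Then
\[
W(\nu_\omega,\nu_{\omega'})=\frac1k\sum_j2\rho\sqrt{\Ham(\omega_j,\omega_j')}\ge14\eps\,\frac{\Ham(\omega,\omega')}{kd}.
\]
Reveal the component and the scale of every sample. If $\omega$ and $\omega'$ differ in one bit, the squared Hellinger distance (one minus the affinity) between the laws of one sample is
\[
\frac1k\,\E\big[1-e^{-\rho^2/(2V)}\big]\le\frac{C\rho^2\log(1/\rho)}k .
\]
For $n$ samples the total variation distance is thus $O\big(\sqrt{n\rho^2\log(1/\rho)/k}\big)$. Apply Fact~\ref{fact:assouad} with $\Delta=14\eps$.
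\end{proof}

\appendix
\section{Locating a Heavy Ball: Proof of Lemma~\ref{lem:locate}}\label{app:locate}

\emph{Isolating the ball.} Draw independent $t_1,\dots,t_M\sim\cN(0,(10r)^{-2}I)$ and independent uniform phases $\theta_1,\dots,\theta_M\in[0,2\pi)$. Define the filter
\[
F(x)=\prod_{a=1}^M\frac{1+\cos(\ip{t_a}x-\theta_a)}2\in[0,1].
\]
The phases $\beta_a=\ip{t_a}{x^\star}-\theta_a\bmod2\pi$ are uniform and independent of the $t_a$. Condition on their values, and suppose that they all lie in $[-0.1,0.1]$. This happens with probability $(0.1/\pi)^M$. Then
\[
\E F(x)=\prod_{a=1}^M\frac{1+\cos\beta_a\cdot e^{-\|x-x^\star\|^2/(200r^2)}}2 .
\]
This is at least $0.99^M$ on $\Ball(x^\star,r)$ and at most $0.51^M$ outside $\Ball(x^\star,30r)$.

Let $I_{\rm in}$ and $I_{\rm out}$ be the integrals of $F$ against $D$ inside and outside $\Ball(x^\star,30r)$. For a suitable $M=O(\log(2d/p))$,
\[
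\E[I_{\rm in}-100d\,I_{\rm out}]\ge p\,0.99^M-100d\,0.51^M\ge\tfrac12p\,0.99^M .
\]
Call $F$ \emph{good} if $I_{\rm in}>100d\,I_{\rm out}$. The variable in the last display is at most $1$. So, without the conditioning, $F$ is good with probability at least $\frac12p\,(0.099/\pi)^M=1/\poly(d/p)$. Draw $\poly(d/p)\log(2/\delta)$ filters, so that one of them is good with probability at least $1-\delta$. Each filter with $\int F\,dD>0$ contributes one point to the list, as follows.

\emph{Reading its position.} Let $D_F$ be the probability measure proportional to $F\,dD$. Since $F$ is a sum of $3^M$ exponentials, a value of $\phi_{D_F}$ can be computed from $2\cdot3^M=\poly(d/p)$ values of $\phi_D$.

Suppose that $F$ is good. Let $\bar x\in\Ball(x^\star,30r)$ be the mean of $D_F$ conditioned on that ball. Under this conditional law each coordinate has variance at most $(30r)^2$. For every coordinate $i$ and every $0<s\le s_*:=1/(300r\sqrt d)$, it follows that
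\[
|\phi_{D_F}(se_i)-e^{\ii s\bar x_i}|\le\frac{(30rs)^2}2+\frac2{100d}\le\frac1{40d}.
\]
So the argument of $\phi_{D_F}(se_i)$ determines $\bar x_i$ modulo $2\pi/s$, with error at most $1/(20ds)$. An earlier estimate with error at most $1/s$ resolves the ambiguity. The new error is below $1/(2s)$, so we can then double $s$.

Start from the $i$-th coordinate of $y$, with the largest $s\in\{s_*,s_*/2,s_*/4,\dots\}$ that is at most $1/(B'+30r)$. After $O(\log(2+B'/r))$ steps we reach $s_*$, where the error is at most $15r/\sqrt d$. Doing this for every coordinate gives a point within $15r$ of $\bar x$, and hence within $45r$ of $x^\star$. \qed

\end{document}
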